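\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dev}{\operatorname{dev}}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Transversely Conformal and CR Flows\\on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

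\begin{abstract}
We classify non-Riemannian transversely conformal flows on closed
manifolds of dimension at least four. They form three families:
suspensions of parabolic M\"obius transformations, suspensions of
loxodromic ones, and Hopf flows. The manifold is always a sphere bundle
over the circle. The same classification holds for flows with a
transverse strictly pseudoconvex CR structure, and for every regular
transverse parabolic geometry of real rank one and dimension at least
two. We assume no analyticity, completeness, invariant measure or closed
orbit. These results extend the classification of Brunella and Ghys
from dimension three to all higher dimensions.
\end{abstract}

\section{Introduction}
A nonsingular flow is \emph{transversely conformal} if its holonomy
preserves a conformal structure on the normal bundle. It is
\emph{Riemannian} if its holonomy preserves a smooth metric on that
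bundle. Carri\`ere described the Riemannian flows on closed manifolds
\cite{Carriere}. In dimension three, the transversely oriented conformal
flows are the transversely holomorphic ones, and Brunella and Ghys
classified them by complex-analytic methods
\cite{BrunellaGhys,Brunella,GhysII}. We treat the corresponding problem
in higher dimensions, together with its CR counterpart.

Let $\HH$ be a rank-one symmetric space of noncompact type and dimension
$q+1\geq3$. Let $G$ be its isometry group and $S=G/P\cong S^q$ its
boundary. A \emph{rank-one flow} is a smooth nonsingular flow whose
local orbit spaces carry regular Cartan geometries of type $(G,P)$,
invariant under holonomy. By the existence of canonical Cartan
connections \cite{CapSlovak}, this includes transverse conformal
structures with $q\geq3$ and transverse strictly pseudoconvex CR
structures of hypersurface type. It also includes transverse
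quaternionic contact structures in the sense of \cite{CapSlovak}.
Throughout, the manifold $M$ is closed and connected, and
$\Gamma=\pi_1(M)$. Equivalence means a diffeomorphism that preserves the
oriented orbits and the transverse geometry.

The earlier classifications in higher codimension that we know assume
that the holonomy is affine. Nishimori treated similarity flows with a
closed orbit \cite{Nishimori}, and Rigal treated transversely
conformally parallelizable foliations \cite{Rigal}; see
\cite{Ghys1991} for the complex affine case and
\cite{Kourganoff,FlamencourtZeghib} for general transverse similarity
structures. Asuke studied M\"obius foliations with a non-atomic
invariant measure of full support \cite{Asuke}. Tarquini proved that a
transversely analytic conformal foliation of codimension at least three
on a closed manifold is Riemannian or transversely flat
\cite{Tarquini}. Zhukova's theorems on smooth conformal and rank-one
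foliations give flatness and attracting minimal sets
\cite{Zhukova2011,Zhukova2013}. They overlap with part of
Theorem~\ref{thm:A} below; we do not use them, and we do not claim the
flatness statement as new. To our knowledge, the classification in
Theorem~\ref{thm:B} was not known in the conformal or the CR case.

The plan of the proof comes from Ren's work on generalized hypercomplex
four-manifolds \cite[Section~3.1 and Appendix~A]{Ren}. There the
canonical line field has a transverse Weyl geometry, and the holonomy
along an orbit is measured by one positive scale. A bounded scale makes
the flow Riemannian, by a criterion of Rigal. Otherwise a measure
argument of Ghys produces closed orbits, there is one source and one
sink, and the flow is a Hopf flow.

The measure argument requires the holonomy to send a ball to a ball
centred at the image of its centre. M\"obius maps do not do this, and
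along a parabolic closed orbit the scale is bounded although the flow is
not Riemannian. We therefore replace the scale by a path in $\HH$,
using developments of curves as in the work of Frances \cite{Frances}.
An extremal point of this path yields an open set of orbits that stay
together. A descent in time shows that one such path converges to a
single point of $S$. A volume count then makes the corresponding basin
dense, and the source--sink argument can be completed.

\begin{maintheorem}\label{thm:A}
A non-Riemannian rank-one flow on $M$ is transversely flat. Let
$\dev:\wt M\to S$ be its developing map. There are a point $w\in S$ and
a dense open $\Gamma$-invariant union of orbits $\wt W\subset\wt M$ such
that $\dev$ induces a bijection from the set of orbits in $\wt W$ onto
$S\setminus\{w\}$. Every nonempty compact invariant subset of $M$
contains a closed orbit.
\end{maintheorem}

The complement of a point $\infty\in S$ is a nilpotent group $N$ with
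identity $e$. It is $\RR^q$ in the conformal case and the Heisenberg
group in the CR case. The \emph{suspension} of $g\in G$ is
\[
 (\RR\times S)/\langle(\tau,z)\mapsto(\tau+1,gz)\rangle .
\]
If $g$ is loxodromic, with repelling point $e$ and attracting point
$\infty$, the \emph{Hopf flow} of $g$ is
\begin{equation}\label{eq:hopf}
 \bigl((\RR\times N)\setminus\{(0,e)\}\bigr)
 /\langle(\tau,z)\mapsto(2\tau,gz)\rangle .
\end{equation}
In both cases the oriented orbits are those of $\partial_\tau$, and the
manifold is an $S^q$-bundle over the circle.

\begin{maintheorem}\label{thm:B}
A rank-one flow on a closed connected manifold is either Riemannian or
equivalent to a member of exactly one of the following families:
\[
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{l|l|c}
 \text{family}&\text{closed orbits}&\text{developing image}\\\hline
 \text{suspensions of parabolic }g&\text{one}&S\\
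 \text{suspensions of loxodromic }g&\text{one source, one sink}&S\\
 \text{Hopf flows of loxodromic }g&\text{one source, one sink}&N
 \end{array}
\]
None of these flows is Riemannian. Two members of one family are
equivalent if and only if their elements $g$ are conjugate in $G$.
\end{maintheorem}

\begin{corollary}\label{cor:applications}
Let $M$ be closed and connected.
\begin{enumerate}[label=(\roman*),nosep]
\item Let $X$ be a nowhere-zero shear-free vector field for a Riemannian
metric on $M$, with $\dim M\geq4$. Either a conformally related metric
is bundle-like for $X$, or the flow of $X$ appears in
Theorem~\ref{thm:B}.
\item Let $X$ generate a shear-free null geodesic congruence with
nowhere-zero twist for a Lorentzian metric on $M$, with $\dim M=4$.
Either its flow is Riemannian, or it appears in Theorem~\ref{thm:B} with
$S$ the standard CR three-sphere.
\item Every minimal set of a rank-one flow on $M$ is a torus whose
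orbits are those of a linear flow. If $\pi_1(M)\not\cong\ZZ$, the flow
is Riemannian.
\end{enumerate}
\end{corollary}

\begin{remark}
A general transversely holomorphic flow on a three-manifold has no
invariant Cartan connection. Theorem~\ref{thm:B} therefore does not
reprove the theorem of Brunella and Ghys, whose list contains further
examples on lens spaces. Foliations with leaves of higher dimension are
not classified here.
\end{remark}

\paragraph{Organization.}
Section~\ref{sec:A} constructs the paths, establishes flatness and finds
the dense basin of Theorem~\ref{thm:A}. Section~\ref{sec:B} determines
the closed orbits and identifies the three families.
Appendix~\ref{app:metric} constructs an invariant metric when the paths
are uniformly bounded.

\subsection*{Notation and conventions}
We take $P$ to be the stabilizer of $\infty$. Let $a_\lambda$ be the
dilations of $N$, and let $o\in\HH$ be a point of the geodesic from $e$
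to $\infty$. The stabilizer of $o$ in $G$ is $K$. We identify $\HH$ with
$N\times\RR_{>0}$ by $(b,\lambda)=b\,a_\lambda o$. Let $d$ be a
left-invariant Carnot--Carath\'eodory distance on $N$ that is invariant
under $K\cap P$, and put $|b|=d(e,b)$. This distance is geodesic, and
$a_\lambda$ multiplies it by $\lambda$. Fix a horizontal unit vector $Y$
and a $1$-Lipschitz homomorphism $u:N\to\RR$ with $u(\exp sY)=s$. In the
conformal case $d$ is Euclidean and $u$ is a linear coordinate.

Each $y\in\HH$ defines a round metric $\angle_y$ on $S$, transported
from the unit sphere of $T_y\HH$. We use two standard estimates.
\begin{enumerate}[label=(V\arabic*),nosep]
\item\label{V1} A horizontal unit vector at $z\in N$ has
$\angle_{(b,\lambda)}$-length at most
$C\lambda(\lambda+d(z,b))^{-2}$.
\item\label{V2} Let $\mathcal X\subset\HH$, and let $Q\subset S$ be a
compact set disjoint from the closure of $\mathcal X$ in $\HH\cup S$.
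Then $\angle_y\leq C(y)\angle_o$ on $Q$ for $y\in\mathcal X$, where
$C(y)$ is bounded and tends to zero as $y$ leaves compact subsets of
$\HH$.
\end{enumerate}
For the first, reduce to $(b,\lambda)=o$ and use the inversion, which
conjugates $a_\lambda$ to $a_{1/\lambda}$. For the second, use
$G=K\{a_\lambda\}K$.

The generator of the flow is $X$, and orbits are written $x(t)$. We fix
a Riemannian metric on $M$ and put $\mathcal D=X^\perp$. The transverse
geometry consists of a principal $P$-bundle $E\to M$, a $P$-invariant
lift $\hat X$ of $X$, and a form $\omega\in\Omega^1(E,\mathfrak g)$. It
satisfies $\ker\omega=\RR\hat X$ and $\mathcal L_{\hat X}\omega=0$, and
descends to a Cartan connection over every local orbit space. The
curvature function $\kappa$ is $P$-equivariant and constant on lifted
orbits. Regularity means that $a_\lambda$ acts on its homogeneous
components by positive powers of $\lambda$.

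\section{Proof of Theorem A}\label{sec:A}
Since $P$ acts transitively on the contractible space $\HH$, we can fix
a smooth map
\[
 \xi:E\longrightarrow\HH,\qquad \xi(\hat xp)=p^{-1}\xi(\hat x).
\]
The set $E_0=\xi^{-1}(o)$ is compact. The \emph{path} of $\hat x\in E$ is
\[
 \xi_t=\xi(\hat x(t))=(b_t,\lambda_t).
\]
Paths have uniformly bounded speed. Changing the frame $\hat x$ over
$x$ moves the path by an element of $P$.

Choose $\hat x\in E_0$. We call $x$ \emph{$R$-confined} on an interval
$I$ if $|b_t|+\lambda_t\leq R$ for all $t\in I$. It is \emph{forward
stable} if it is confined on $[0,\infty)$ for some $R$, that is, if its
forward path does not accumulate at $\infty$. Backward stability is
defined in the same way, and \emph{stable} means either. These two
properties depend only on the orbit.

\subsection{Shadowing and extremal times}

Let $c$ be a Lipschitz curve in $S$ starting at $\infty$, and choose a
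lift $g(s)\in G$ with $g(0)=1$ and $g(s)\infty=c(s)$, $0\leq s\leq1$.
The \emph{antidevelopment} of $c$ at $\hat x$ is the curve in $E$ that
starts at $\hat x$, projects tangentially to $\mathcal D$, and has
$\omega$-velocity $g^{-1}\dot g$. Replacing $g(s)$ by $g(s)p(s)$
multiplies it on the right by $p(s)$.

We say that an orbit $x'$ \emph{follows} $x$ on $I$ if there is a time
change $t\mapsto t'$, with derivative in $[\frac12,2]$, with two
properties. First, $x'(t')$ and $x(t)$ are close enough to lie well
inside a common flow box of fixed size. Second, after applying one
element of $G$, the path of $x'$ at time $t'$ is within distance $1$ of
$\xi_t$.

\begin{lemma}\label{lem:curve}
There is $\delta>0$ with the following property. Suppose that $c$ has
$\angle_{\xi_t}$-length at most $\delta$ for every $t\in I$. Then its
antidevelopments at $\hat x(t)$ exist. Their endpoints trace a lifted
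orbit that follows $x$ on $I$, with path within distance $1$ of
$g(1)^{-1}\xi_t$. The distance from $x(t)$ to the corresponding endpoint
in $M$ is at most a constant times the $\angle_{\xi_t}$-length of $c$.
\end{lemma}

\begin{proof}
Fix $t$ and use $P$-equivariance to assume $\hat x(t)\in E_0$. We can
then choose a lift of $c$ in $K$ whose length is comparable to the
$\angle_o$-length of $c$. For small $\delta$ the antidevelopment exists,
has comparable length, and stays near the compact set $E_0$. If $\hat y$
is its endpoint, $g(1)\xi(\hat y)$ does not depend on the lift and is
within distance $1$ of $\xi_t$.

For nearby values of $t$, the antidevelopments lie over one flow box.
Their images in the Cartan bundle of its orbit space solve the same
ordinary differential equation with the same initial point. Their
endpoints therefore lie on one lifted orbit. Sliding along a
$\mathcal D$-curve of length $O(\delta)$ changes the speed of time by a
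factor $1+O(\delta)$.
\end{proof}

Conversely, let $\hat x$ range over a compact subset of $E$. Every point
within distance $\varepsilon$ of $x$ is, after a slide of time
$O(\varepsilon)$ along the flow, the endpoint of the antidevelopment of
a curve of $\angle_o$-length $O(\varepsilon)$. To obtain the curve,
develop a short path in the local orbit space. We suppress these short
slides below.

\begin{lemma}\label{lem:open}
If $x$ is $R$-confined on $I\ni0$, every point sufficiently near $x$
follows $x$ on $I$ and is $R'$-confined on the corresponding interval.
The neighbourhood and $R'$ depend only on $R$. In particular, the forward
stable and backward stable sets are open. Moreover, for each $R$ and
each neighbourhood of the compact set of points that are $R$-confined on
$[0,\infty)$, there is $T$ such that this neighbourhood contains every
point that is $R$-confined on $[0,T]$.
\end{lemma}

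\begin{proof}
Apply \ref{V2} near $\infty$ with
$\mathcal X=\{|b|+\lambda\leq R\}$, and then Lemma~\ref{lem:curve}. The
element $g(1)$ is near the identity, so the new path also avoids a fixed
neighbourhood of $\infty$. The last assertion follows from compactness
of $M$ and continuity of paths.
\end{proof}

Choose $L\geq1$ so large that $C/L\leq\delta/2$, with $C$ as in
\ref{V1}, and that
\begin{equation}\label{eq:hole}
 d(z,b)\geq L\lambda\quad\Longrightarrow\quad
 \angle_{(b,\lambda)}(z,\infty)<\delta .
\end{equation}
For a path, set $F(t)=u(b_t)+L\lambda_t$.

\begin{lemma}\label{lem:extremal}
There are constants $c_0,R_0>0$ with the following property. Let
$\hat x\in E_0$, let $I\ni0$ be an interval, and suppose that $t_1\in I$
satisfies
\begin{equation}\label{eq:extremal}
 F(t)\leq F(t_1)+\lambda_{t_1}\qquad(t\in I).
\end{equation}
Then there is a ball of radius $c_0$ near $x(t_1)$ all of whose points
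follow $x$ on $I$, with their time zero corresponding to $t_1$. They are
$R_0$-confined on the corresponding intervals. At the times
corresponding to $t=0$, their distance from $x$ tends to zero, uniformly,
as $F(t_1)\to\infty$.
\end{lemma}

\begin{proof}
Change the frame by $b_{t_1}a_{\lambda_{t_1}}$, so that $\xi_{t_1}=o$.
By \eqref{eq:extremal}, the path on $I$ lies in
\[
 \mathcal X=\{(b,\lambda):u(b)+L\lambda\leq L+1\}.
\]
The point $z=\exp((L+2)Y)$ is outside the closure of $\mathcal X$. For
$(b,\lambda)\in\mathcal X$ and $s\geq0$,
\[
 d(z\exp sY,b)\geq L+2+s-u(b)\geq s+L\lambda .
\]
By \ref{V1}, the ray $z\exp sY$ has $\angle_{(b,\lambda)}$-length at most
\[
 C\int_0^\infty\frac{\lambda\,ds}{(s+L\lambda)^2}=\frac CL\leq\frac\delta2 .
\]
Traverse this ray from $\infty$ to $z$, and prolong it by any
sufficiently short curve starting at $z$. By \ref{V2}, the prolongation
has length at most $\delta/2$ as seen from every point of $\mathcal X$.
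Lemma~\ref{lem:curve} applies to the resulting curves. At time $t_1$
their endpoints fill a ball of a fixed radius $c_0$, up to short slides.
The paths of these endpoints stay within distance $1$ of
$g(1)^{-1}\mathcal X$, where $g(1)$ ranges over a fixed compact set and
$g(1)\infty$ is near $z$. They therefore avoid a fixed neighbourhood of
$\infty$, which gives $R_0$.

Return to the original frame and put $m=F(t_1)$. Along the ray,
$u\geq m+s$, so its $\angle_o$-length is $O(1/m)$. As $m\to\infty$, the
distance from $\xi_0$ to $\xi_{t_1}$ tends to infinity. By \ref{V2}, the
$\angle_{\xi_0}$-length of the prolongation also tends to zero. The
distance estimate of Lemma~\ref{lem:curve} finishes the proof.
\end{proof}

\subsection{Bounded paths and flatness}

\begin{proposition}\label{prop:bounded}
If one half-orbit has a bounded path, the flow is Riemannian.
\end{proposition}

\begin{proof}
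Let $\mathcal B$ be the set of points whose full path has finite
diameter. It contains the limit set of the given half-orbit, and it is
open by Lemma~\ref{lem:open}.

For $x\in\mathcal B$, the function $F$ is bounded and $\lambda_t$ is
bounded away from zero. Hence \eqref{eq:extremal} holds for $I=\RR$ and
a suitable $t_1$. Lemma~\ref{lem:extremal} gives a ball of radius $c_0$
on which all path diameters differ from that of $x$ by at most $2$.
Unbounded diameters on $\mathcal B$ would thus give infinitely many
disjoint balls of radius $c_0$ in $M$. So the diameters are uniformly
bounded on $\mathcal B$. Since the diameter is lower semicontinuous,
$\mathcal B$ is closed, and $\mathcal B=M$.
Lemma~\ref{lem:metric} now gives an invariant metric.
\end{proof}

\emph{For the rest of Section~\ref{sec:A}, the flow is not Riemannian.}
Every half-orbit therefore has an unbounded path.

\begin{proposition}\label{prop:flat}
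Stable points are dense, and the transverse geometry is flat.
\end{proposition}

\begin{proof}
Let $\hat x\in E_0$. Suppose first that $F\leq m$ on $[0,\infty)$. For
$s>m$, the estimate in the proof of Lemma~\ref{lem:extremal} applies to
the ray from $\infty$ to $\exp sY$. Its antidevelopment ends at a forward
stable point, which tends to $x$ as $s\to\infty$.

Otherwise there are times $t_n\to\infty$ such that $F(t_n)$ is the
maximum of $F$ on $[0,t_n]$ and $F(t_n)\to\infty$. The centres of the
balls of Lemma~\ref{lem:extremal} are $R_0$-confined for backward times
tending to infinity. By Lemma~\ref{lem:open}, with time reversed, they
are backward stable for large $n$. Their orbits pass through points
tending to $x$. This proves density.

The path of a stable point is unbounded in $\HH$, while $|b_t|+\lambda_t$
is bounded along a half-orbit. Thus $\lambda_{t_n}\to0$ along a sequence
of times with $b_{t_n}$ bounded. Put $p_n=b_{t_n}a_{\lambda_{t_n}}$. Then
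$\hat x(t_n)p_n\in E_0$, and
\[
 \kappa(\hat x)=p_n\cdot\kappa(\hat x(t_n)p_n)\longrightarrow0
\]
by regularity. Hence $\kappa$ vanishes over a dense subset of $M$.
\end{proof}

We now have a homomorphism $\rho:\Gamma\to G$ and an equivariant
submersion $\dev:\wt M\to S$ that is constant on orbits. The map $\xi$
becomes an equivariant map $\wt M\to\HH$. Up to an element of $G$ taking
$\dev x$ to $\infty$, the path of $x\in\wt M$ is $t\mapsto\xi(x(t))$.

Choose a smooth $\Gamma$-invariant family of transverse discs
$\Pi_x\ni x$ such that $\dev$ maps $\Pi_x$ diffeomorphically onto the
$\angle_{\xi(x)}$-ball of radius $\delta$ about $\dev x$. We may assume
that $\delta$ was chosen small enough for this, and for the following
flat form of Lemma~\ref{lem:curve}:
\begin{equation}\label{eq:flat-shadow}
 \begin{minipage}{0.86\textwidth}
 if $z\in\dev\Pi_{x(t)}$ for all $t\in I$, the points of these discs
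 over $z$ trace one orbit, which follows $x$ on $I$.
 \end{minipage}
\end{equation}
Indeed, in a flow box the fibres of $\dev$ are single orbit segments.
In coordinates with $\dev x=\infty$, the hypothesis holds whenever
$d(z,b_t)\geq L\lambda_t$ on $I$, by \eqref{eq:hole}. An orbit in
$\wt M$ is never closed, since its path is unbounded. It therefore meets
each disc at most once.

\begin{lemma}\label{lem:diverge}
The forward path of a forward stable point eventually leaves every
compact subset of $\HH$.
\end{lemma}

\begin{proof}
Otherwise $\hat x(t_n)\to\hat y$ in $E$ for some $t_n\to\infty$. The
points $x(t_n)$ are confined on $[0,\infty)$ with a common constant, so
$y$ is forward stable. The local orbit spaces of the lifted flow are open
subsets of $G$, and their transition maps are left translations. Give
them a left-invariant distance. Choose a transverse ball $B\subset E$ of
radius $3\varepsilon$ about $\hat y$. By Lemma~\ref{lem:open}, for small
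$\varepsilon$ any two forward orbits starting in $B$ remain over common
flow boxes. Their transverse distance is therefore constant.

Let $Q$ be the closure of the set of points at which the forward orbit
of $\hat x$ crosses $B$ within distance $2\varepsilon$ of $\hat y$. Given
$\hat z\in Q$, choose one of these crossing points within
$\varepsilon/2$ of $\hat z$. Its forward orbit returns within
$\varepsilon/2$ of $\hat y$ at arbitrarily late times. Hence the forward
orbit of $\hat z$ crosses $B$ at distance less than $\varepsilon$ from
$\hat y$, at some time greater than $1$. This is an open condition, so
that time can be bounded uniformly on the compact set $Q$. The forward
orbit of $\hat x$ thus returns to $Q$ with bounded gaps. Its path is
bounded, contrary to Proposition~\ref{prop:bounded}.
\end{proof}

For a forward stable point $x\in\wt M$, let $\Lambda^+(x)\subset S$ be
the set of accumulation points of its forward path. This set is compact
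and nonempty, and does not contain $\dev x$. Nearby orbits follow $x$,
with paths within distance $1$ of that of $x$. Consequently $\Lambda^+$
is locally constant, and the divergence in Lemma~\ref{lem:diverge} is
uniform on compact sets of forward stable points. We define
$\Lambda^-$ in the same way on the backward stable set. We call
$\Lambda^\pm$ the \emph{ideal sets}.

\subsection{A path with one ideal point}

\begin{lemma}\label{lem:step}
Suppose that every ideal set has at least two points. There is a
constant $C_1\geq4$ such that, for every $\Delta>0$, there are
$T_2>T_1\geq1$ with the following property. Let $(b_s,\lambda_s)$ be the
path of any orbit. Let $t\geq T_2$ and $z\in N$ satisfy
\begin{equation}\label{eq:exposed}
 d(z,b_t)\leq(2L+1)\lambda_t,\qquad
 d(z,b_s)\geq L\lambda_s+\lambda_t\quad(0\leq s\leq t).
\end{equation}
Then
\begin{enumerate}[label=(\alph*),nosep]
\item $\dist(\xi_s,\xi_t)\geq\Delta$ for $0\leq s\leq t-T_1$;
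\item $d(z,b_s)\leq C_1\lambda_t$ for some $s\in[t-T_2,t-T_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\xi_t=o$, so that $|z|\leq2L+1$. By \eqref{eq:flat-shadow},
the point $y\in\Pi_{x(t)}$ over $z$ follows $x$ on $[0,t]$. Its path
stays within distance $1$ of $\{d(z,b)\geq L\lambda+1\}$, and so avoids a
fixed neighbourhood of $z$. Thus $y$ is $R_1$-confined on $[-t/2,0]$ for
a universal $R_1$. By Lemma~\ref{lem:open}, once $t$ is large, the image
of $y$ lies in a fixed compact subset $\mathcal K$ of the backward stable
set of $M$. Uniform divergence on $\mathcal K$ gives (a).

The $\angle_{\xi(y)}$-diameter of $\Lambda^-(y)$ is continuous and
positive, so it has a positive lower bound on $\mathcal K$. Since
$\xi(y)$ is within distance $1$ of $o$, the set $\Lambda^-(y)$ contains a
point $w$ outside a fixed neighbourhood of $\infty$. Hence
$d(z,w)\leq C_1-1$ for a constant $C_1\geq4$ independent of $\Delta$.

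The backward path of $y$ comes as close as we wish to each point of
$\Lambda^-(y)$ at some time before $-2T_1$. The time needed is bounded
uniformly on $\mathcal K$, because ideal sets are compact and nearby
paths stay within distance $1$ of each other. For large $T_2$, we
therefore find $s\in[t-T_2,t-T_1]$ with $d(b_s,w)\leq1$. This gives (b).
\end{proof}

\begin{proposition}\label{prop:point}
Some stable orbit has an ideal set consisting of one point.
\end{proposition}

\begin{proof}
Suppose not. Take $C_1$ from Lemma~\ref{lem:step} and put
\[
 \eta=\frac1{4C_1(2L+1)} .
\]
Choose $\Delta$ so large that every $(b,\lambda)$ with
\begin{equation}\label{eq:Delta}
 |b|\leq4C_1+2L+1,\qquad 2C_1\eta\leq\lambda\leq2C_1/L
\end{equation}
is at distance less than $\Delta$ from $o$. Let $T_1,T_2$ be the
resulting times. By Proposition~\ref{prop:flat}, after reversing time if
necessary, there is a forward stable orbit. We work with its path.

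Consider triples $(T,z,r)$ with $T>0$, $z\in N$ and $r>0$. Call a time
$s\in[0,T]$ \emph{near} if $d(z,b_s)\leq L\lambda_s+r$. Call the triple
\emph{admissible} if
\begin{enumerate}[label=(\roman*),nosep]
\item every near time satisfies $\lambda_s\leq\eta r$ and
$d(z,b_s)\geq r/(2C_1)$;
\item some $s\in[0,T]$ satisfies $d(z,b_s)\leq r/2$;
\item no time $s\leq T_2$ is near.
\end{enumerate}
Conditions (ii) and (iii) imply $T>T_2$.

We first construct an admissible triple. The ideal set $\Lambda^+$ is a
compact subset of $N$ with positive diameter. Choose
$z\notin\Lambda^+$ so close to it that, with $r=4d(z,\Lambda^+)$, some
$w\in\Lambda^+$ has $d(z,w)>2r$. Move the time origin to a very late
time at which $b_s$ is close to $w$. Since $\lambda_s\to0$ and
$d(b_s,\Lambda^+)\to0$, condition (i) holds for all $T$. The path has
bounded speed, so $b_s$ remains close to $w$ for $0\leq s\leq T_2$. This
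gives (iii). Condition (ii) holds for large $T$.

Now let $(T,z,r)$ be any admissible triple. Let $t$ minimize
$d(z,b_s)-2L\lambda_s$ over the compact set of near times, and denote
the minimum by $m$. Then $t>T_2$, and (i) and (ii) give
\[
 \lambda_t\leq\eta r\leq\frac r{2C_1}-2L\eta r\leq m\leq\frac r2 .
\]
Let $z'$ be the point at distance $m-\lambda_t$ from $z$ on a geodesic
from $z$ to $b_t$. Put $r'=2C_1\lambda_t$, so that $r'\leq r/2$. Then
$d(z',b_t)=(2L+1)\lambda_t$, and the triangle inequality gives
\begin{equation}\label{eq:descent}
 \begin{aligned}
 d(z',b_s)&\geq2L\lambda_s+\lambda_t&&\text{for near }s,\\
 d(z',b_s)&>L\lambda_s+r'&&\text{for all other }s\in[0,T].
 \end{aligned}
\end{equation}
In particular, \eqref{eq:exposed} holds for $z'$ and $t$.

We claim that $(t-T_1,z',r')$ is admissible. By \eqref{eq:descent}, a
time that is near for the new triple was near for the old one. This
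proves (iii). Lemma~\ref{lem:step}(b) proves (ii). For a new near time
$s$, we have
\[
 2L\lambda_s+\lambda_t\leq d(z',b_s)\leq L\lambda_s+2C_1\lambda_t .
\]
Consequently $d(z',b_s)\geq r'/(2C_1)$, $\lambda_s\leq2C_1\lambda_t/L$,
and $d(b_t,b_s)\leq(4C_1+2L+1)\lambda_t$. By
Lemma~\ref{lem:step}(a) and \eqref{eq:Delta}, these force
$\lambda_s\leq2C_1\eta\lambda_t=\eta r'$. This proves (i).

Each repetition of this step lowers $T$ by at least $1$, whereas
admissibility requires $T>T_2$. This is a contradiction.
\end{proof}

\subsection{Density of the basin}

Two orbits in $\wt M$ are \emph{forward asymptotic} if their forward
halves can be reparametrized so that the distance between them tends to
zero. Two asymptotic orbits that cover closed orbits of $M$ coincide.
Indeed, their images are the same closed orbit, and distinct lifts of a
closed orbit are uniformly separated. The \emph{basin} of a forward
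stable orbit is the union of the forward stable orbits asymptotic to it.
Two basins are equal or disjoint.

\begin{proposition}\label{prop:basin}
Let $x$ be forward stable with $\Lambda^+(x)=\{w\}$. Its basin $\wt W$ is
open, dense and $\Gamma$-invariant. It contains exactly one orbit over
each point of $S\setminus\{w\}$ and none over $w$. The set
$\dev(\wt M\setminus\wt W)$ is countable. Every recurrent orbit in
$\wt W/\Gamma$ is closed.
\end{proposition}

\begin{proof}
By \ref{V2} and connectedness of $S\setminus\{w\}$, the distance
$\angle_{\xi(x(t))}(z,\dev x)$ tends to zero locally uniformly for
$z\neq w$. Thus \eqref{eq:flat-shadow} gives an orbit over $z$ asymptotic
to $x$. It is forward stable, since its path tends to $w$. Conversely, an
orbit asymptotic to $x$ eventually crosses the discs $\Pi_{x(t)}$, and it
is not forward stable if it lies over $w$. Hence $\wt W$ is open and is a
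principal $\RR$-bundle over $S\setminus\{w\}$. Let $\sigma$ be a
continuous section, and let $\Gamma_0$ be the stabilizer of $\wt W$. The
group $\rho(\Gamma_0)$ fixes $w$.

Call $z\neq w$ \emph{regular} if it has a neighbourhood $V$ such that
$\rho(\gamma)V$ meets $V$ for only finitely many $\gamma\in\Gamma_0$.
Suppose that $z$ is not regular. There are distinct $\gamma_n\in\Gamma_0$
and points $z_n,z_n'\to z$ with
\[
 \gamma_n\sigma(z_n)=\sigma(z_n')(t_n).
\]
Since $\Gamma$ acts properly, $|t_n|\to\infty$; inverting $\gamma_n$ if
necessary, we assume $t_n\to+\infty$. Then
$\rho(\gamma_n)\xi(\sigma(z_n))\to w$. In coordinates with $w=\infty$,
the maps $\rho(\gamma_n)$ are similarities of $N$ taking $z_n$ to
$z_n'$, so their ratios tend to infinity. Their fixed points therefore
tend to $z$. The orbit in $\wt W$ over such a fixed point covers a closed
orbit, and there is at most one such orbit in $\wt W$. Thus at most one
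point is not regular, and the orbit over it covers a closed orbit.

Let $V$ be an open neighbourhood as in the definition of a regular
point, and let $k$ be the number of corresponding elements $\gamma$. We
show that $V\cap\dev(\partial\wt W)$ is finite. Let $y\in\partial\wt W$
have $z=\dev y\in V$. There are $z_n\to z$ and times $t_n$ such that
\[
 y_n=\sigma(z_n)(t_n)\longrightarrow y .
\]
Here $|t_n|\to\infty$, since $y\notin\wt W$. Choose convergent frames
$g_n\to g$ in $G$, with $g_n\infty=z_n$ and $g_no=\xi(\sigma(z_n))$. In
the frame $g_n$, let $m_n$ be the maximum of $F$ along the orbit segment
from $\sigma(z_n)$ to $y_n$.

We claim that $m_n\to\infty$. If $m_n\leq m$ along a subsequence, put
$z'=g\exp((m+1)Y)$. For large $n$ we have $u(g_n^{-1}z')\geq m$, so
$d(g_n^{-1}z',b_t)\geq L\lambda_t$ along the whole segment. By
\eqref{eq:flat-shadow}, an orbit over $z'$ goes from
$\Pi_{\sigma(z_n)}$ to $\Pi_{y_n}$ in a time of absolute value at least
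$|t_n|/2$. But its two crossing points range over two fixed flow boxes,
and each box contains only one orbit segment over $z'$. The transit time
is therefore bounded. This contradiction proves the claim.

Lemma~\ref{lem:extremal} now gives balls of radius $c_0$ whose orbits
pass arbitrarily close to $\sigma(z)$. For large $n$, such a ball lies in
$\wt W$ and develops into an arbitrarily small neighbourhood of $z$.
Consequently, $j$ distinct points of $V\cap\dev(\partial\wt W)$ give $j$
balls in $\wt W$ over disjoint subsets of $V$. We may assume that $c_0$
is less than the injectivity radius of $M$. An element of $\Gamma$ that
takes a point of one ball into another belongs to $\Gamma_0$, and its
image of $V$ meets $V$. Each point of $M$ therefore lies in the images
of at most $k$ balls, so
\begin{equation}\label{eq:volume}
 j\,\min_{p\in M}\operatorname{vol}B(p,c_0)\leq k\operatorname{vol}M .
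\end{equation}
This proves finiteness.

It follows that $\dev(\partial\wt W)$ is countable. Thus the closed
invariant set $\partial\wt W$ meets each transverse disc in a countable
set. As $q\geq2$, its complement in $\wt M$ is dense and connected. The
set $\wt W$ is open and closed in that complement, so
$\wt M=\wt W\cup\partial\wt W$. Every translate of $\wt W$ now meets
$\wt W$, whence $\Gamma_0=\Gamma$. Finally, a recurrent orbit in
$\wt W/\Gamma$ lifts to an orbit that crosses infinitely many translates
of any small disc through one of its points. It therefore lies over the
point that is not regular, and is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:flat} gives flatness.
Propositions~\ref{prop:point} and~\ref{prop:basin}, with time reversed if
necessary, give $w$ and $\wt W$. A nonempty compact invariant set
contains a minimal set $Z$. If $Z$ meets $\wt W/\Gamma$, it is a closed
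orbit by Proposition~\ref{prop:basin}. Otherwise it meets small
transverse discs in countable closed sets. One of these has an isolated
point, and by minimality the orbit of that point is closed.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
We continue to assume that the flow is not Riemannian. We first
determine its closed orbits and then construct global coordinates on
$\wt M$.

\subsection{Closed orbits}

Let $\wt C$ be a lift of a closed orbit $C$, with path $\xi_t$, and put
$v=\dev\wt C$. Its stabilizer in $\Gamma$ is infinite cyclic. Let
$\gamma$ be the generator that moves $\wt C$ forward, by time $T$. Then
$g=\rho(\gamma)$ fixes $v$, and $\xi_{t+T}=g\xi_t$. By
Proposition~\ref{prop:bounded}, $g$ is not elliptic. There are three
possibilities.

If $g$ is loxodromic and $v$ is its repelling point, $C$ is a hyperbolic
\emph{sink}. The orbit $\wt C$ is then forward stable, and its ideal set
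is the attracting point of $g$. If $v$ is the attracting point, $C$ is a
\emph{source}, and the same holds with time reversed. If $g$ is
parabolic, we call $C$ \emph{parabolic}. In that case $\xi_t\to v$ as
$t\to\pm\infty$, and for $z\neq v$,
\[
 \angle_{\xi_{kT+s}}(z,v)=\angle_{\xi_s}(g^{-k}z,v)\longrightarrow0
 \qquad(k\to\pm\infty,\ 0\leq s\leq T).
\]
By \eqref{eq:flat-shadow}, there are then forward stable orbits
asymptotic to $\wt C$ with ideal set $\{v\}$, and likewise backward
stable ones.

Proposition~\ref{prop:basin} thus gives a dense forward basin to every
lift of a sink or parabolic orbit. It gives a dense backward basin to
every lift of a source or parabolic orbit.

\begin{proposition}\label{prop:closed}
The group $\Gamma$ is infinite cyclic, and every closed orbit has a
unique lift. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item There is one closed orbit $C$. It is parabolic, and its forward
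basin is $\wt M\setminus\wt C$.
\item There are two closed orbits, a sink $C_+$ and a source $C_-$. The
forward basin of $\wt C_+$ is $\wt M\setminus\wt C_-$, and the backward
basin of $\wt C_-$ is $\wt M\setminus\wt C_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two dense open basins meet, and asymptotic lifts of closed orbits
coincide. So among all lifts of sinks and parabolic orbits there is at
most one orbit. The same holds for sources and parabolic orbits. By
Theorem~\ref{thm:A}, some closed orbit exists. Its lift is unique, so
$\Gamma$ is the stabilizer of that lift and is infinite cyclic.

The forward limit set of any orbit contains a closed orbit $C$. If $C$
is a source, the orbit is $C$ itself. If $C$ is a sink, the orbit lies
in its basin. The corresponding statements hold for backward limit sets.
When there is no parabolic orbit, this proves (ii).

Suppose that $C$ is parabolic; it is then the only closed orbit. We
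claim that every $z\neq v$ sufficiently near $v$ satisfies
\begin{equation}\label{eq:parabolic}
 \angle_{\xi_t}(z,v)<\delta\quad\text{for all }t\geq0
 \quad\text{or for all }t\leq0 .
\end{equation}
Otherwise there are $z_n\to v$ and integers $k_n\to+\infty$,
$l_n\to-\infty$ such that $g^{-k_n}z_n$ and $g^{-l_n}z_n$ lie in a fixed
compact subset of $S\setminus\{v\}$. This is impossible, since the
parabolic group $\langle g\rangle$ acts properly on $S\setminus\{v\}$.

An orbit other than $\wt C$ comes arbitrarily near $\wt C$ at
arbitrarily late times. Apply \eqref{eq:parabolic}, translated by powers
of $\gamma$, at these times. If the first alternative ever occurs, the
orbit follows $\wt C$ from then on. If the second always occurs, it
follows $\wt C$ for all time. In either case it lies in the forward
basin. This proves (i).
\end{proof}

\subsection{The three models}

In case (i) of Proposition~\ref{prop:closed}, $\dev$ induces a bijection
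from the set of orbits of $\wt M$ onto $S$, by
Proposition~\ref{prop:basin}. In case (ii), let $\gamma$ be the generator
that moves $\wt C_+$ forward, and use coordinates in which
$g=\rho(\gamma)$ has repelling point $e$ and attracting point $\infty$.
The orbits other than $\wt C_-$ correspond bijectively to $N$, and
$\dev\wt C_+=e$. The point $\dev\wt C_-$ is fixed by $g$. If it is
$\infty$, the orbits again correspond bijectively to $S$. Otherwise it
is $e$.

\begin{proposition}\label{prop:suspension}
If $\dev$ induces a bijection from the set of orbits onto $S$, the flow
is equivalent to a suspension.
\end{proposition}

\begin{proof}
The flow makes $\wt M$ a principal $\RR$-bundle over $S$, so
$\wt M\cong\RR\times S$. Choose a generator $\gamma$ of $\Gamma$ and a
smooth function $\tau_0$ with $\tau_0\circ\gamma=\tau_0+1$. This function
is proper and onto, so it tends to opposite infinities at the two ends.
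After inverting $\gamma$ and changing the sign of $\tau_0$ if necessary,
it tends to $+\infty$ at the forward end. By compactness of $M$, there is
$T$ such that $\tau_0(x(T))>\tau_0(x)$ for all $x$. Following
Schwartzman \cite{Schwartzman}, set
\[
 \tau(x)=\frac1T\int_0^T\tau_0(x(t))\,dt .
\]
Then $X\tau>0$ and $\tau\circ\gamma=\tau+1$. The map $(\tau,\dev)$ is a
diffeomorphism onto $\RR\times S$ that conjugates $\gamma$ to the
generator defining the suspension of $\rho(\gamma)$.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $\dev\wt C_+=\dev\wt C_-=e$, the flow is equivalent to the Hopf flow
of $g$.
\end{proposition}

\begin{proof}
Since $C_-$ is a source, $\gamma$ moves $\wt C_-$ backward. Choose a
closed tube about $C_+$ whose boundary the flow crosses inward. On its
lift choose a function $h_+$ with $h_+\circ\gamma=h_++1$ and $Xh_+>0$;
this is possible if the tube is small. Extend $Xh_+$ to a positive
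function on $M$. Integration along orbits then extends $h_+$ to the
basin $\wt M\setminus\wt C_-$. In the same way we obtain $h_-$ on
$\wt M\setminus\wt C_+$, with $h_-\circ\gamma=h_--1$ and $Xh_-$ bounded
below by a positive constant. The functions
\[
 \tau_+=2^{h_+}>0,\qquad \tau_-=-2^{-h_-}<0
\]
satisfy $X\tau_\pm>0$ and $\tau_\pm\circ\gamma=2\tau_\pm$.

Every nonclosed orbit crosses the boundary of the tube exactly once. A
cutoff function of the time elapsed since this crossing gives a smooth
$\chi:M\to[0,1]$ with $X\chi\geq0$, equal to $0$ near $C_-$ and to $1$
near $C_+$. Put $\tau=\chi\tau_++(1-\chi)\tau_-$. Then
$\tau\circ\gamma=2\tau$, and
\[
 X\tau=\chi X\tau_++(1-\chi)X\tau_-+(X\chi)(\tau_+-\tau_-)>0 .
\]
The range of $\tau$ is $(0,\infty)$ on $\wt C_+$, $(-\infty,0)$ on
$\wt C_-$, and $\RR$ on every other orbit. Hence $(\tau,\dev)$ is a
diffeomorphism onto $(\RR\times N)\setminus\{(0,e)\}$. It conjugates
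$\gamma$ to the generator in \eqref{eq:hopf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Propositions~\ref{prop:closed}--\ref{prop:hopf} show that the three
families exhaust the non-Riemannian flows. Each model has a closed orbit
to which a different orbit is asymptotic, so none is Riemannian. The
last two columns of the table distinguish the families.

In each model, $g$ is the holonomy of the generator of $\Gamma$ that
moves the lifted sink or parabolic orbit forward. Its conjugacy class is
therefore an invariant. Conversely, a conjugacy between two elements
induces an equivalence of the corresponding models.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
In (i), vanishing of the shear means that the holonomy preserves the
conformal class of the metric on $X^\perp$. If the flow is not in the
table, its paths are uniformly bounded, and Lemma~\ref{lem:metric} gives
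an invariant metric in that class. The same conformal factor makes the
metric on $M$ bundle-like.

In (ii), the geodesic and shear-free conditions say that the holonomy
preserves the plane field $X^\perp/\RR X$ and its conformal structure.
Nonvanishing twist makes this plane field contact. The local orbit
spaces are thus strictly pseudoconvex CR three-manifolds
\cite{RobinsonTrautman}, and Theorem~\ref{thm:B} applies.

For (iii), the three families have fundamental group $\ZZ$, and their
minimal sets are closed orbits. On a closed manifold, every orbit closure
of a Riemannian flow is a torus carrying a linear foliation, by
Carri\`ere's theorem \cite{Carriere}.
\end{proof}

\appendix
\section{Invariant metrics from bounded paths}\label{app:metric}
The passage from bounded holonomy to an invariant metric is an averaging
argument; compare \cite{Rigal,Tarquini}. We include a version that
applies to all rank-one flows and gives a smooth metric directly.

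\begin{lemma}\label{lem:metric}
If all paths have uniformly bounded diameter, the flow is Riemannian. In
the conformal case, the invariant metric can be chosen in the given
transverse conformal class.
\end{lemma}

\begin{proof}
The hypothesis implies that the saturation of a compact subset of $E$ is
relatively compact. Choose a continuous compactly supported function
$f_0\geq0$ on $E$ that is positive on $E_0$, and put
$f(\hat x)=\sup_tf_0(\hat x(t))$. This function is bounded, measurable,
invariant and compactly supported. Let $E_1$ be a compact invariant
neighbourhood of its support.

For small $Z\in\mathfrak g$ and $\hat x\in E_1$, let
$\operatorname{Exp}_{\hat x}Z$ be the time-one point of the curve from
$\hat x$ that projects tangentially to $\mathcal D$ and has constant
$\omega$-velocity $Z$. Choose a smooth function $\psi\geq0$ on
$\mathfrak g$, with $\psi(0)>0$ and sufficiently small support. Define
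\[
 f_1(\hat x)=\int_{\mathfrak g}
 f(\operatorname{Exp}_{\hat x}Z)\,\psi(Z)\,dZ .
\]
This function vanishes near $\partial E_1$, and we extend it by zero.
Moving $\hat x$ along the flow moves $\operatorname{Exp}_{\hat x}Z$ along
the flow, so $f_1$ is invariant. In a local orbit space,
$\operatorname{Exp}_{\hat x}$ is a chart depending smoothly on $\hat x$.
Thus $f_1$ is the integral of $f$ against a smooth kernel, and is smooth.
It is positive on $E_0$.

Fix a $(K\cap P)$-invariant Euclidean norm on
$\mathfrak g/\mathfrak p$. For $v\in T_xM/\RR X$, put
\[
 \|v\|^2=\int_Pf_1(\hat xp)\,
 \bigl|\omega_{\hat xp}(\hat v)\bmod\mathfrak p\bigr|^2\,dp ,
\]
where $\hat v$ is any lift of $v$ and $dp$ is a left Haar measure. The
integrand has compact support, and the value is independent of the frame
$\hat x$ over $x$. This defines a smooth positive metric on the normal
bundle. It is holonomy invariant because $f_1$ and $\omega$ are
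invariant. In the conformal case $P$ acts conformally on
$\mathfrak g/\mathfrak p$, so the metric lies in the given class.
\end{proof}

\end{document}
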